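# A short proof of the parameterized approximation scheme for 2D knapsack with wide items

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mari, Picavet and Pilipczuk gave a parameterized approximation scheme for packing wide rectangles into a box without rotations. We give a short, elementary proof of their theorem, for every aspect ratio and within their running time. The geometry reduces to one breadth-first search, and the algorithm packs items by dropping them vertically. The only external result used is colour coding.

## 1. Introduction

An instance of *2D Knapsack* consists of a box $B=[0,W]\times[0,H]$, a set of $n$ rectangular items, and an integer $k$. All side lengths are positive integers. A *packing* places some items in $B$, at integer coordinates and without rotation, with pairwise disjoint interiors. An item is *wide* if its width is at least its height. Write $N=W+H$ and $\delta=\max(W/H,\,H/W)$.

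**Theorem 1.** *There is a deterministic algorithm that, given $\varepsilon>0$ and an instance with only wide items, either returns a packing of at least $(1-\varepsilon)k$ items or correctly concludes that no $k$ items can be packed. It runs in time*
$$(\delta k)^{O(k)}\cdot N^{O(1/\varepsilon^2)}\cdot n^{O(1)}.$$

This is the main theorem of Mari, Picavet and Pilipczuk [7, Theorem 1], who state the running time
$$\delta^{O(k)}\,(k+1/\varepsilon)^{O(k+1/\varepsilon^2)}\,(nN)^{O(1/\varepsilon^2)}.$$
Our bound implies theirs. The difference is minor, and our contribution is the proof.

### Previous results

Grandoni, Kratsch and Wiese [5] showed that the exact problem is W[1]-hard with parameter $k$. They gave a parameterized approximation scheme for a square box when rotations are allowed. Kar, Khan and Wiese [6] recently obtained a PTAS in that setting.

Without rotations, and for polynomially bounded side lengths, there is a QPTAS [1] and a polynomial-time $(4/3+\varepsilon)$-approximation [4].

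None of these statements implies Theorem 1. To our knowledge, the proof in [7] is the only previous one.

### What is new

As in [7], we cut a near-optimal packing along staircases into parts that are either small or roundable. Three changes remove most of the machinery.

1. **We round positions as well as widths.** Each part can then be packed by dropping items vertically. In [7], the parts are packed by an exact algorithm for weakly simple polygonal containers, whose analysis uses the theorem of turning tangents. We need no such algorithm, and no reduced set of candidate items.

2. **One local dichotomy does all the geometry** (Lemma 3). A breadth-first search finds either a staircase or a rounding, and both stay inside slightly widened copies of the items concerned. As a result, staircases cannot cross and rounded parts cannot collide. This replaces the planar visibility graph, the Jordan curve theorem, Menger's theorem, the three kinds of polylines and the three kinds of shifted zones in [7].

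3. **An extremal choice treats all staircases alike** (Lemma 4). We use as few staircases as possible and discard every item near one. In [7], the shape of each boundary and the fate of its items depend on a case analysis of the neighbouring regions.

Narrow items are handled in the analysis alone, so the separate reduction algorithm of [7] also disappears.

Several ingredients come from [7]: trading one large item for all the tiny ones, routing a staircase through the middles of a short row of items, creating slack by shifting and stretching, and searching over staircases and colour sets. Deleting a small breadth-first layer is Baker's technique [3]. Colour coding is due to Alon, Yuster and Zwick [2], and was applied to 2D Knapsack in [4]. No lemma of [7] is assumed.

Sections 2–5 prove Theorem 1. Section 6 is an independent observation about constant aspect ratio.

## 2. Slots

We assume $\varepsilon<1$ and $2\le k\le n$, since the other cases are trivial. Put
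$$t=\lceil 4/\varepsilon\rceil,\qquad M=\lceil 2\delta k^2\rceil,\qquad \ell=W/M .$$
Then $2\ell\le \min(W,\,H/k^2)$. The *grid* consists of the $M^2+1$ multiples of $\ell/M$ in $[0,W]$.

A *slot* is an open rectangle $(a,b)\times(c,d)\subseteq B$ with real coordinates. A *layout* is a set of pairwise disjoint slots with distinct items assigned to them, each item being no wider and no taller than its slot.

A layout gives a packing of the same size: put each item at the lower left corner of its slot and round both coordinates down. Rounding creates no overlap, because for an integer $w$ the inequality $x+w\le x'$ implies $\lfloor x\rfloor+w\le\lfloor x'\rfloor$.

The next lemma is the only step in the proof of Theorem 1 that uses wideness.

**Lemma 2.** *If $k$ items can be packed, there is a layout of $k$ or $k-1$ slots, all with integer coordinates and width at least $2\ell$.*

*Proof.* Take a packing of $k$ items. If all have height at most $H/k$, stack them in slots of width $W$.

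Otherwise some packed item $R$ has height, and hence width, greater than $H/k\ge 2\ell$. Every packed item of width less than $2\ell$ has height less than $H/k^2$, so these narrow items have total height less than $H/k$. Discard $R$ and stack the narrow items in its place, in slots as wide as $R$. Every other item keeps its position, and its interior is its slot. ∎

## 3. Cut or snap

Fix a layout $L$ as in Lemma 2. The *halo* of a slot $S=(a,b)\times(c,d)$ is
$$S^+=\bigl((a-\ell,\,b+\ell)\times(c,d)\bigr)\cap B .$$

A *cut* is the graph of a step function $[0,W]\to[0,H]$ with at most $t$ jumps, whose values and jump positions are multiples of $\frac12$. The jumps are drawn as vertical segments, so a cut is a path from the left side of $B$ to the right side. There are $N^{O(t)}$ cuts.

We write $\gamma<\gamma'$ if the cuts $\gamma,\gamma'$ are disjoint and $\gamma$ is below $\gamma'$. A cut is *cheap* if it meets the halos of at most $t$ slots of $L$. The bottom and top sides of $B$ are cuts that meet no halo.

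A set $Q\subseteq L$ is *snappable* if, after discarding at most $|Q|/t$ of its slots, we can replace the others by pairwise disjoint slots so that the replacement of each $S$

- lies inside $S^+$,
- is at least as wide and as tall as $S$, and
- has both $x$-coordinates on the grid.

**Lemma 3.** *For every $Q\subseteq L$, either $Q$ is snappable or the union of the halos of $Q$ contains a cheap cut.*

*Proof.* For slots $S=(a,b)\times(c,d)$ and $S'=(a',b')\times(c',d')$ of $Q$, draw an arc $S\to S'$ if
$$(c,d)\cap(c',d')\ne\emptyset\quad\text{and}\quad 0\le a'-b<\ell .$$
Call $S$ a *left slot* if $a<\ell$, and a *right slot* if $b>W-\ell$. The *depth* of $S$ is the least number of slots on a directed path from a left slot to $S$, or $\infty$ if there is no such path. Left slots have depth 1.

**Case 1: some right slot has depth at most $t$.** Let $S_1\to\dots\to S_p$, with $p\le t$, be a path from a left slot to a right slot. Write $S_i=(a_i,b_i)\times(c_i,d_i)$. The coordinates are integers, so we can choose $y_0,\dots,y_p\in\frac12\mathbb Z$ with $y_{i-1},y_i\in(c_i,d_i)$ for $1\le i\le p$. Let $\gamma$ be the cut that starts at height $y_0$ and jumps from $y_{i-1}$ to $y_i$ at $x=(a_i+b_i)/2$. A jump may have length zero.

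Put $b_0=0$ and $a_{p+1}=W$. The segments $[b_i,a_{i+1}]\times\{y_i\}$, for $0\le i\le p$, are the *gaps*. Each is shorter than $\ell$. Let $U$ be the union of the gaps and the slots $S_1,\dots,S_p$. Then
$$\gamma\subseteq U\subseteq S_1^+\cup\dots\cup S_p^+ .$$

It remains to show that $\gamma$ is cheap. Each jump runs along the midline of a slot $S_i$ of width at least $2\ell$. So every point of $B$ at horizontal distance less than $\ell$ from $\gamma$ lies in $U$.

No other slot of $L$ meets $U$. Indeed, a gap is closed off at each end by some $S_i$ or by a side of $B$, and every slot is too wide to fit in it. Hence $\gamma$ meets only the halos of $S_1,\dots,S_p$.

**Case 2: every right slot has depth greater than $t$.** For some $r\in\{1,\dots,t\}$, at most $|Q|/t$ slots have depth $r$. Discard them. Call a remaining slot *near* if its depth is less than $r$, and *far* otherwise. Keep all $y$-coordinates, and transform the $x$-coordinates by
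$$x\mapsto x+\frac xM\ \ \text{ for near slots},\qquad\quad x\mapsto x+\frac xM-\ell\ \ \text{ for far slots}.$$

Since $0\le x/M\le\ell$, points of near slots move right by at most $\ell$, and points of far slots move left by at most $\ell$. No near slot is a right slot, and no far slot is a left slot. So each slot stays in $B$ and inside its original halo.

To check disjointness, take two remaining slots $S,S'$ whose vertical ranges intersect, say with $b\le a'$. The map $x\mapsto x+x/M$ does not decrease their distance, so they can get closer only if $S$ is near and $S'$ is far. In that case their depths differ by at least 2, so there is no arc $S\to S'$. Thus $a'-b\ge\ell$, and they remain disjoint.

Finally, every width has grown by at least $2\ell/M$, which is two grid steps. Round both $x$-coordinates of each slot inwards to the grid. Each slot is still at least as wide as it was originally, so $Q$ is snappable. ∎

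## 4. A structured layout

Call a set of slots *simple* if either

- all its $x$-coordinates are on the grid, or
- it has at most $t^2$ slots and all its $x$-coordinates are integers.

**Lemma 4.** *Suppose $k$ items can be packed. Then there are cuts $\gamma_0<\dots<\gamma_{m+1}$, from the bottom side of $B$ to the top side, and a layout of between $(1-\varepsilon)k$ and $k$ slots, such that each slot lies between two consecutive cuts and the slots between any two consecutive cuts form a simple set.*

*Proof.* If $k\le t^2$, take the packing itself and $m=0$. Otherwise let $L$ be the layout of Lemma 2.

For cuts $\gamma<\gamma'$, let $Q(\gamma,\gamma')$ be the set of slots of $L$ whose halos lie strictly between $\gamma$ and $\gamma'$. A *chain* is a sequence of cheap cuts $\gamma_0<\dots<\gamma_{m+1}$ from the bottom side to the top side. Its *parts* are the sets $Q(\gamma_j,\gamma_{j+1})$. A chain is *good* if each part is snappable or has at most $t^2$ slots.

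A longest chain is good. Indeed, if one of its parts were not snappable, Lemma 3 would give a cheap cut strictly between two consecutive cuts, and we could insert it.

So good chains exist. Take a **shortest good chain** $\gamma_0<\dots<\gamma_{m+1}$. For $1\le j\le m$, omitting $\gamma_j$ gives a chain that is not good, so
$$|Q(\gamma_{j-1},\gamma_{j+1})|>t^2 .$$
Each slot belongs to at most two of these $m$ sets. Hence $mt^2\le 2k$.

Discard every slot whose halo meets a cut of the chain. The cuts are cheap, so this loses at most $mt\le 2k/t$ slots. Halos are connected, so each remaining slot belongs to exactly one part.

Now snap each part that has more than $t^2$ slots, losing at most $k/t$ slots in total. The new slots lie inside the old halos, so they stay between the same two cuts and cannot meet slots of other parts. Every part is now simple.

Including the item lost in Lemma 2, the total loss is at most $1+3k/t\le 4k/t\le\varepsilon k$. ∎

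## 5. The algorithm

Colours ensure that no item is used twice. We use the following standard result.

**Fact (Naor, Schulman and Srinivasan [8]).** *For $k\le n$, one can construct in time $2^{O(k)}n^{O(1)}$ a family of $2^{O(k)}\log n$ maps $\{1,\dots,n\}\to\{1,\dots,k\}$ such that every set of at most $k$ elements is mapped injectively by some member of the family.*

We regard these maps as colourings of the items and run the search below for each of them.

**Batches.** A *batch* is a sequence $(q_1,I_1),\dots,(q_p,I_p)$, where $0\le p\le k$, the $q_i$ are distinct colours, and the $I_i$ are open subintervals of $(0,W)$. We require that either all endpoints are on the grid, or $p\le t^2$ and all endpoints are integers. The number of batches is at most
$$(k+1)\,k^k\left((M^2+1)^{2k}+(W+1)^{2t^2}\right)\le(\delta k)^{O(k)}N^{O(t^2)} .$$

**Dropping.** To *drop* a batch on a cut $\gamma$, do the following for $i=1,\dots,p$.

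1. Among the items of colour $q_i$ and width at most $|I_i|$, choose one of least height $h_i$. If there is none, the drop fails.
2. Give it the rectangle $I_i\times(z_i,z_i+h_i)$, where $z_i$ is the least number such that $I_i\times(z_i,\infty)$ misses $\gamma$ and the earlier rectangles of this batch.

**The search.** A *state* is a pair $(\gamma,C)$ consisting of a cut and a set of colours. There is a move from $(\gamma,C)$ to $(\gamma',C\cup D)$ if

- $\gamma<\gamma'$ and $C\cap D=\emptyset$, and
- some batch with colour set $D$ can be dropped on $\gamma$ so that all its rectangles lie below $\gamma'$.

Compute the states reachable from (bottom side, $\emptyset$). If one has $|C|\ge(1-\varepsilon)k$, output the packing given by the rectangles dropped along a path to it. If this happens for no colouring, report that no $k$ items can be packed.

### Proof of Theorem 1

*Every output is a packing of the required size.* The rectangles of one move are pairwise disjoint and lie between its two cuts. The cuts increase along a path, so rectangles of different moves are also disjoint, and all lie in $B$. Exactly one item of each colour in $C$ is used. We therefore have a layout, and hence a packing, of size $|C|$.

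*If $k$ items can be packed, the algorithm outputs a packing.* Take the layout and cuts of Lemma 4, and a colouring that is injective on the items of the layout. Fix $j$, and list the slots between $\gamma_j$ and $\gamma_{j+1}$ as $I_i\times(c_i,d_i)$ with $c_1\le c_2\le\cdots$. Let $q_i$ be the colour of the item in the $i$th slot. These slots form a simple set, so the pairs $(q_i,I_i)$ form a batch.

Drop this batch on $\gamma_j$. The item in the $i$th slot is a candidate in step 1, so the drop does not fail and $h_i\le d_i-c_i$.

We show by induction that $z_i\le c_i$, and hence $z_i+h_i\le d_i$. Over $I_i$, the cut $\gamma_j$ has height at most $c_i$. If $s<i$ and $I_s$ meets $I_i$, then $d_s\le c_i$, because the original slots are disjoint and $c_s\le c_i$. By induction $z_s+h_s\le d_s\le c_i$. So $I_i\times(c_i,\infty)$ misses $\gamma_j$ and all earlier rectangles, which gives $z_i\le c_i$.

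Thus all dropped rectangles lie below $\gamma_{j+1}$. Different values of $j$ use disjoint colour sets, so the batches for $j=0,\dots,m$ form a path of moves. It ends in a state with at least $(1-\varepsilon)k$ colours.

*Running time.* There are $2^{O(k)}\log n$ colourings, $2^k$ colour sets, $N^{O(t)}$ pairs of cuts and $(\delta k)^{O(k)}N^{O(t^2)}$ batches. Each drop is computed and tested in time polynomial in $n$, $t$ and $\log N$. Since $t=O(1/\varepsilon)$, the total is $(\delta k)^{O(k)}N^{O(1/\varepsilon^2)}n^{O(1)}$. ∎

## 6. A remark on constant aspect ratio

The abstract of [7] highlights the special case $\delta=O(1)$. In that case one straight strip can replace all the cuts, and the side lengths may even be encoded in binary. The following does not imply Theorem 1, because $\delta$ appears in the exponent of $n$.

**Proposition 5.** *The task of Theorem 1 can be solved in time $(k/\varepsilon)^{O(k)}\,n^{O(\delta/\varepsilon^2)}(\log N)^{O(1)}$.*

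*Proof.* We can test whether a given set of at most $k$ items can be packed in time $k^{O(k)}(\log N)^{O(1)}$. In a packing pushed to the left, the left side of each item touches the wall or another item. Guessing these contacts determines all $x$-coordinates. Then guess the order of the bottom sides and drop the items in that order.

If $k<4\delta/\varepsilon^2$, test all sets of $k$ items.

Otherwise consider a packing of $k$ items, with widths $w_i$ and heights $h_i$. Wideness gives $\sum h_i^2\le\sum w_ih_i\le\delta H^2$. By Cauchy–Schwarz,
$$\sum h_i\le H\sqrt{\delta k}\le\varepsilon kH/2 .$$
Divide $B$ into $t$ open horizontal strips of height $H/t$. Item $i$ meets at most $th_i/H+2$ strips, so some strip meets at most $\varepsilon k/2+2k/t\le\varepsilon k$ items. Discard these items and close up the strip. The rest fit in height $H-H/t$.

We finish with the rounding argument of [5]. Ignore items taller than $H$, and round every other height up to a multiple of $H/(tk)$. The surviving items still fit in $B$: when they are dropped in order of their bottom sides, each top rises by at most $k\cdot H/(tk)$. There are at most $tk$ rounded heights, and by exchanging items we may use only the $k$ narrowest of each. It now suffices to test all sets of at most $k$ of these at most $tk^2$ items. ∎
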